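\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Hardy Weights and Absolutely Continuous Spectrum]{Hardy Weights and Absolutely Continuous Spectrum at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Laplacian on $\Z^d$, perturbed by any multiple of any Hardy weight, has absolutely continuous spectrum of infinite multiplicity on $[2d-2,2d+2]$. The interval depends neither on the weight nor on the coupling. The same holds for all sign-changing potentials which are form bounded, with an arbitrary constant, by the Laplacian plus a short range term. The proof has two parts. First, an anisotropic Hardy inequality implies the existence of wave operators. Secondly, the supersolution construction shows that a suitable such inequality always holds. As an application, we treat bounded potentials on sets of spacing $|x|^\beta$ for all $\beta>1/d$, where Cook's method needs $\beta>2/d$.
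\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Hardy inequality $\Delta\ge w$ says that the potential $-w$ does not move the bottom of the spectrum of the Laplacian $\Delta$. The largest weights with this property are produced by the supersolution construction. It is due to Devyver, Fraas and Pinchover \cite{DFP14}, was brought to graphs by Keller, Pinchover and Pogorzelski \cite{KPP18}, and was extended to non-locally finite graphs and fractional Laplacians by Hake, Keller and Pogorzelski \cite{HKP26}. For these optimal weights, $\Delta-\lambda w$ has negative spectrum as soon as $\lambda>1$. This leads to the question of what a Hardy inequality says about the rest of the spectrum, and whether it says anything once $\lambda$ is large.

Earlier work shows that there is a connection. On the half-line, Damanik and Killip \cite{DK04} proved that a discrete Schr\"odinger operator without bound states has purely absolutely continuous spectrum. On $\Z$ and $\Z^2$ the absence of bound states forces the potential to vanish, whereas for $d\ge3$ the potential need not even decay \cite{DHKS03}. In the continuum, absolutely continuous spectrum was obtained for oscillating potentials by Denisov \cite{Den04,Den19} and by Laptev, Naboko and Safronov \cite{LNS05}. Safronov derived it from the absence of negative spectrum \cite{Saf06} and, under other assumptions, for almost every coupling constant \cite{Saf11}.

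None of this applies to a large multiple of a general Hardy weight on $\Z^d$. Such a potential is neither small nor compact, and it may create whole bands of spectrum outside of $[0,4d]$. Moreover, the Hardy inequality is too weak to make the integral in Cook's method converge.

In this paper we show that the middle of the band survives nevertheless. We first give a criterion for the existence of wave operators, Theorem~\ref{thm:criterion}. It states that waves with momentum near $k$ are scattered in the usual way if a Hardy type inequality holds for the lattice whose edges in direction $j$ have weight $1/\cos k_j$. These weights blow up as the wave approaches the maximal speed of the lattice. We then show in Theorem~\ref{thm:aniso} that increasing the weights in all directions but one makes the Hardy constant of any form bounded potential arbitrarily small. Together this gives our main result, Theorem~\ref{thm:main}: for every such potential and every coupling, the absolutely continuous spectrum contains $[2d-2,2d+2]$. For sparse potentials we obtain the larger interval $[2,4d-2]$, see Theorem~\ref{thm:sparse}.

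The idea of dividing by a free wave and using analyticity in the energy comes from \cite{Den04,LNS05}. Our contour argument is a local form of the classical dispersion relation for the forward scattering amplitude. The treatment of sign-changing potentials by the logarithmic gradient of a supersolution follows \cite{MV02,JMV12}. To our knowledge, the criterion and the results at arbitrary coupling are new.

\medskip
{\bf Organization of the article}. Section~\ref{sec:results} contains the definitions and the main results. Section~\ref{sec:lemma} is devoted to the main technical lemma and the resulting resolvent estimate. From these we derive Theorem~\ref{thm:criterion} in Section~\ref{sec:wave}. Theorems~\ref{thm:main} and~\ref{thm:aniso} are proven in Section~\ref{sec:aniso}, and Section~\ref{sec:sparse} deals with sparse potentials.

\section{Main results}\label{sec:results}

Let $d\ge2$. We write $C_c(\Z^d)$ for the real finitely supported functions. The space $\ell^2(\Z^d)$ is complex, with norm $\|\cdot\|$ and an inner product which is linear in the second argument. Sums without an index run over $\Z^d$. We set
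\[
\nabla_jf(x)=f(x+e_j)-f(x),\qquad \Q_j(f)=\sum|\nabla_jf|^2,\qquad \Q=\sum_{j=1}^d\Q_j .
\]
The operators associated with $\Q_j$ and $\Q$ are $\Delta_j=\nabla_j^*\nabla_j$ and $\Delta=\sum_j\Delta_j$. A function $w\ge0$ is a \emph{Hardy weight} if $\sum w\varphi^2\le\Q(\varphi)$ for all $\varphi\in C_c(\Z^d)$.

In the Fourier representation $f(x)=\int_{[-\pi,\pi]^d}\hat f(k)e^{ik\cdot x}dk$, the Laplacian is multiplication by
\[
\E(k)=\sum_{j=1}^d(2-2\cos k_j),
\]
so its spectrum is $[0,4d]$.

Fix $\sigma\in(1/2,1]$. With $\langle x\rangle=1+|x|$, let
\[
\|f\|_*^2=\Q(f)+\sum\langle x\rangle^{-2\sigma}|f|^2 .
\]
We call $V\colon\Z^d\to\R$ \emph{Hardy bounded with constant $\alpha>0$} if
\[
\Big|\sum V\varphi^2\Big|\le\alpha\|\varphi\|_*^2,\qquad\varphi\in C_c(\Z^d).
\]
Testing with point masses gives $|V|\le\alpha(2d+1)$. By polarization,
\begin{equation}\label{eq:bilinear}
|\langle f,Vg\rangle|\le\alpha\|f\|_*\|g\|_*,\qquad f,g\in\ell^2(\Z^d).
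\end{equation}
Throughout, $H=\Delta+V$.

\begin{remark}[The class of potentials]
Every $V$ with $|V|\le\lambda w$ for a Hardy weight $w$ and some $\lambda>0$ is Hardy bounded. So is $V=\sum_j\nabla_jF_j$ with $|F_j|\le C\langle x\rangle^{-\sigma}$, by summation by parts. The term $\langle x\rangle^{-2\sigma}$ has the decay of the optimal Hardy weight of $\Delta^\sigma$ found in \cite{HKP26}, and $\sigma>1/2$ means that it is of short range.
\end{remark}

Let $\Theta$ be an open subset of the torus. We say that the \emph{wave operators exist on $\Theta$} if
\[
W_\pm\psi=\lim_{t\to\pm\infty}e^{itH}e^{-it\Delta}\psi
\]
exist for all $\psi\in\ell^2(\Z^d)$ such that $\hat\psi$ vanishes outside of $\Theta$. In this case $W_\pm$ are isometries which intertwine $\Delta$ and $H$. The level sets of $\E$ have dimension $d-1\ge1$. Hence, by the coarea formula, the absolutely continuous part of $H$ then has infinite multiplicity almost everywhere on $\E(\Theta)$.

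A momentum $k\in(-\pi/2,\pi/2)^d\setminus\{0\}$ is \emph{admissible for $V$} if there are $\gamma,C>0$ such that
\begin{equation}\label{eq:adm}
\sum_{j=1}^d\Big(\frac1{\cos k_j}-\gamma\Big)\Q_j(\varphi)+\sum V\varphi^2\ge-CR^{-2\sigma}\|\varphi\|^2
\end{equation}
for all large $R$ and all $\varphi\in C_c(\Z^d)$ vanishing on $\{|x|<R\}$. The set $\mathcal A(V)$ of admissible momenta is open and invariant under $k\mapsto-k$. We write $\boldsymbol\pi=(\pi,\dots,\pi)$.

We begin with the criterion.

\begin{theorem}[Hardy inequalities and wave operators]\label{thm:criterion}
If $V$ is Hardy bounded, then the wave operators exist on $\mathcal A(V)\cup(\mathcal A(-V)+\boldsymbol\pi)$.
\end{theorem}

The main result says that the criterion always applies, and that it always covers a fixed interval of energies.

\begin{theorem}[Arbitrary coupling]\label{thm:main}
For every $\alpha>0$ there is $N=N(d,\alpha)\ge1$ with the following property. Let
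\[
\Theta_N=\{k\mid 0<\cos k_j<1/N\text{ for }j<d,\text{ and }\cos k_d>0\}.
\]
If $V$ is Hardy bounded with constant $\alpha$, then the wave operators exist on $\Theta_N\cup(\Theta_N+\boldsymbol\pi)$. In particular, $H$ has absolutely continuous spectrum of infinite multiplicity almost everywhere on
\[
[2d-2,\,2d+2].
\]
This applies to $H=\Delta-\lambda w$ for every Hardy weight $w$ and every $\lambda\in\R$.
\end{theorem}

\begin{remark}[Moderate coupling]
Let $\alpha\ge1$. Directly from \eqref{eq:adm}, every $k\in(-\pi/2,\pi/2)^d$ with $\cos k_j<1/\alpha$ for all $j$ is admissible for $\pm V$. So Theorem~\ref{thm:criterion} also yields the interval $[2d-2d/\alpha,2d+2d/\alpha]$. This is the whole band for $\alpha=1$, but it shrinks to a point as $\alpha\to\infty$.
\end{remark}

\begin{remark}[What is not proven]
We do not know whether a large multiple of a Hardy weight can remove absolutely continuous spectrum from the outer parts of $[0,4d]$. We also make no claim about singular spectrum or about completeness of the wave operators.
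\end{remark}

An interval independent of $\alpha$ is obtained from the following improvement of Hardy type inequalities. For $N\ge1$ and $0<\kappa\le1$, let
\[
q_N(\varphi)=N\sum_{j<d}\Q_j(\varphi)+\Q_d(\varphi)+N\kappa\|\varphi\|^2 .
\]

\begin{theorem}[Anisotropic Hardy inequality]\label{thm:aniso}
There is $C_d>0$, depending only on $d$, such that the following holds. If $|\sum V\varphi^2|\le\alpha\,q_1(\varphi)$ for all $\varphi\in C_c(\Z^d)$, then
\[
\Big|\sum V\varphi^2\Big|\le C_d\,\alpha N^{-1/4}q_N(\varphi),\qquad N\ge1,\ \varphi\in C_c(\Z^d).
\]
\end{theorem}

Note that the coefficient of $\Q_d$ on the right hand side tends to zero as $N\to\infty$.

Finally, we turn to sparse potentials. We call $S\subseteq\Z^d$ \emph{$\beta$-sparse} if there is $c>0$ such that $|x-y|\ge c\langle x\rangle^\beta$ for all distinct $x,y\in S$.

\begin{theorem}[Sparse potentials]\label{thm:sparse}
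Let $d\ge3$ and $\beta>1/d$. Let $V$ be bounded and supported on a $\beta$-sparse set. Then $H$ has absolutely continuous spectrum of infinite multiplicity almost everywhere on $[2,4d-2]$.
\end{theorem}

\begin{remark}[Comparison with Cook's method]
For earlier results on sparse potentials see \cite{Kri93,MSV21}. On a set of spacing $|x|^\beta$, the norm $\|Ve^{-it\Delta}\psi\|$ is in general of order $t^{-\beta d/2}$. This is integrable only for $\beta>2/d$. At $\beta=1/d$ the set has density $1/|x|$, so that $V$ has the size of a Coulomb potential on average.
\end{remark}

\section{The main technical lemma}\label{sec:lemma}

In this section and the next, $V$ is Hardy bounded and $k^0$ is admissible for $V$, with constant $\gamma$ in \eqref{eq:adm}. We set
\[
E_0=\E(k^0),\qquad v^0=\nabla\E(k^0)\ne0,\qquad\delta=\sigma-1/2>0 .
\]

We first construct the phase of an outgoing wave. For $x\in\R^d$ near $v^0$ and complex $z$ near $E_0$, we define $T=T(x,z)$ near $1$ and $k=k(x,z)$ near $k^0$ by
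\begin{equation}\label{eq:eikonal}
2T\sin k_j=x_j\quad(j=1,\dots,d),\qquad\E(k)=z .
\end{equation}
For real $z$, the number $T$ is the time which a wave of energy $z$ needs to reach $x$. If we substitute $k_j=\arcsin(x_j/2T)$, then the derivative of $\E(k)$ with respect to $T$ is $-2T^{-1}\sum_j\sin k_j\tan k_j$. This is negative at $(v^0,E_0)$. By the implicit function theorem, $T$ and $k$ are smooth in $x$, holomorphic in $z$ and real for real $z$, and $\partial_zT(v^0,E_0)<0$.

We extend $T$ and $k$ homogeneously, of degree one and zero, to $x$ in an open convex cone $\Gamma\ni v^0$ with $\Gamma\cap(-\Gamma)=\emptyset$. Here $z$ varies in a disc $D=\{|z-E_0|<3r\}$ with $r\le1/3$. We put
\[
\phi(x,z)=x\cdot k(x,z).
\]
Since $x=T\nabla\E(k)$ and $\E(k)$ does not depend on $x$, we have $\nabla_x\phi=k$.

The key observation is that $T\cos k_j=(T^2-x_j^2/4)^{1/2}$, and therefore
\[
\partial_z(T\cos k_j)=\frac{\partial_zT}{\cos k_j}.
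\]
By continuity, we can shrink $\Gamma$ and $D$ so that, on $\Gamma\times D$,
\[
-\Re\partial_zT\ge c|x|,\qquad-\Re\partial_z(T\cos k_j)\ge\Big(\frac1{\cos k^0_j}-\frac\gamma2\Big)(-\Re\partial_zT),
\]
and so that $\Re T\ge c|x|$ and the derivatives of $T$ and $k$ are bounded on $\{|x|=1\}$. Let $z=E+is\in D$ with $s>0$ and put $\nu=-\Im T(\cdot,z)$. Integrating from $E$ to $z$, we find
\begin{gather}
cs|x|\le\nu\le Cs|x|,\qquad|\nabla\nu|\le Cs,\label{eq:nu}\\
-\Im(T\cos k_j)\ge\Big(\frac1{\cos k^0_j}-\frac\gamma2\Big)\nu.\label{eq:key}
\end{gather}

Fix compact sets $K,K'\subseteq\Gamma$ with $K$ contained in the interior of $K'$. For large $R$, let $\Lambda=RK'\cap\Z^d$, and let $H_\Lambda$ be the compression of $H$ to $\ell^2(\Lambda)$. Functions on $\Lambda$ are extended by zero. We always assume that
\[
R^{\delta-1}\le\eps\le1 .
\]
The constants $c,C>0$ below are independent of $R$, $\eps$ and $z$. We consider the matrix
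\[
M(z)=\frac TR\,e^{-i\phi}(H_\Lambda-z-i\eps)e^{i\phi},
\]
where $T=T(\cdot,z)$ and $\phi=\phi(\cdot,z)$ act by multiplication.

\begin{lemma}[Main technical lemma]\label{lem:main}
For all large $R$, all $z=E+is\in D$ with $s>0$ and all $f\in\ell^2(\Lambda)$,
\[
-\Im\langle f,M(z)f\rangle\ge cs\|f\|_*^2 .
\]
\end{lemma}

\begin{proof}
On $\Lambda$ we have $\phi(x\pm e_j)-\phi(x)=\pm k_j(x)+O(1/R)$. By \eqref{eq:eikonal}, we also have $2d-z=2\sum_j\cos k_j$ and $T\sin k_j=x_j/2$. Hence, up to an operator of norm $O(1/R)$,
\[
M(z)=\frac TR\Big(\sum_j\cos k_j\,\Delta_j+V-i\eps\Big)+P,
\]
where
\[
Pf(x)=-\frac i{2R}\sum_jx_j\big(f(x+e_j)-f(x-e_j)\big).
\]
The operator $P$ is self-adjoint up to $O(1/R)$. The coefficients $T\cos k_j/R$ are bounded and change by $O(1/R)$ along an edge. So summation by parts and \eqref{eq:key} give
\begin{multline*}
-\Im\langle f,M(z)f\rangle\ge\sum_{j=1}^d\Big(\frac1{\cos k^0_j}-\frac\gamma2\Big)\sum\frac\nu R|\nabla_jf|^2\\
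+\sum\frac\nu RV|f|^2+\Big(c\eps-\frac CR\Big)\|f\|^2 .
\end{multline*}

Let $h=(\nu/R)^{1/2}f$. By \eqref{eq:nu}, the factor $(\nu/R)^{1/2}$ is bounded and changes by $O(1/R)$ along an edge. Thus,
\[
\Q_j(h)=\sum\frac\nu R|\nabla_jf|^2+O(1/R)\|f\|^2 .
\]
Since $h$ vanishes on $\{|x|<cR\}$, we can apply \eqref{eq:adm} to its real and imaginary parts. As $R^{-2\sigma}\le1/R$, this yields
\begin{align*}
-\Im\langle f,M(z)f\rangle&\ge\frac\gamma2\sum_{j=1}^d\sum\frac\nu R|\nabla_jf|^2+\Big(c\eps-\frac CR\Big)\|f\|^2\\
&\ge c\big(s\Q(f)+\eps\|f\|^2\big).
\end{align*}
In the last step we used \eqref{eq:nu} and $\eps R\ge R^\delta\to\infty$. The claim follows because $s\le1$ and $\langle x\rangle^{-2\sigma}\le C\eps$ on $\Lambda$.
\end{proof}

The lemma holds at complex energies. We now transfer it to an estimate on the real interval $I=[E_0-r,E_0+r]$.

\begin{proposition}\label{prop:disp}
Let $A\colon\Z^d\to\mathbb C$ be supported in $RK$, with $|A|\le1$ and $|\nabla_jA|\le1/R$ for all $j$. Then, for large $R$,
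\[
\int_I\eps\big\|(H-E-i\eps)^{-1}e^{i\phi(\cdot,E)}VA\big\|^2dE\le CR^{d-2\sigma}.
\]
\end{proposition}

\begin{proof}
We first prove the estimate with $H_\Lambda$ in place of $H$. The function
\[
F(z)=\big\langle VA,\;e^{-i\phi(\cdot,z)}(H_\Lambda-z-i\eps)^{-1}e^{i\phi(\cdot,z)}VA\big\rangle
\]
is holomorphic on $D\cap\{\Im z>-\eps\}$. For real $E$, the phase is real. So $\Im F(E)$ is the integrand in question, and in particular it is non-negative.

Let $s=\Im z>0$. Then $F(z)=\langle VA,f\rangle$, where $f$ solves $M(z)f=VAT/R$. The assumptions on $A$ and $\sigma\le1$ give
\[
\|A\|_*^2+\|AT/R\|_*^2\le CR^{d-2\sigma}.
\]
By Lemma~\ref{lem:main} and \eqref{eq:bilinear}, we have $cs\|f\|_*^2\le\alpha\|f\|_*\|AT/R\|_*$. Using \eqref{eq:bilinear} once more, we obtain
\[
|F(z)|\le\alpha\|A\|_*\|f\|_*\le Cs^{-1}R^{d-2\sigma}.
\]
The polynomial $m(z)=4r^2-(z-E_0)^2$ is non-negative on $[E_0-2r,E_0+2r]$ and at least $3r^2$ on $I$. On the upper half of the circle $|z-E_0|=2r$, it satisfies $|m(z)|=4r\Im z$. By Cauchy's theorem,
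\[
3r^2\int_I\Im F(E)\,dE\le\Big|\int_{E_0-2r}^{E_0+2r}m(E)F(E)\,dE\Big|\le CR^{d-2\sigma}.
\]

To pass to $H$, we use the argument of Combes and Thomas \cite{CT73}. Let $\zeta=E+i\eps$, $g=e^{i\phi(\cdot,E)}VA$ and $u=(H_\Lambda-\zeta)^{-1}g$. With $\varrho=\frac\eps{8d}\operatorname{dist}(\cdot,RK)$, we have
\[
\|e^\varrho H_\Lambda e^{-\varrho}-H_\Lambda\|\le2d\big(e^{\eps/8d}-1\big)\le\eps/2 .
\]
Hence, $\|e^\varrho u\|\le2\|g\|/\eps\le CR^{d/2}/\eps$. The function $(H-\zeta)u-g$ only involves values of $u$ at vertices adjacent to $\Z^d\setminus\Lambda$. At these vertices, $\varrho\ge c\eps R\ge cR^\delta$. Therefore,
\[
\|u-(H-\zeta)^{-1}g\|\le C\eps^{-2}R^{d/2}e^{-cR^\delta},
\]
which decays faster than any power of $R$. This completes the proof.
\end{proof}

\section{Wave operators}\label{sec:wave}

Choose an open ball $U$ around $k^0$ whose closure lies in $(-\pi/2,\pi/2)^d$, such that $\E(\overline U)$ lies in the interior of $I$ and $\nabla\E(\overline U)\subseteq\Gamma$. Let $\hat\psi\in C_c^\infty(U)$ and $\psi_t=e^{-it\Delta}\psi$. The norm $\|V\psi_t\|$ need not be integrable in $t$. The next proposition shows that the vectors $e^{itH}V\psi_t$ cancel.

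\begin{proposition}\label{prop:cook}
For large $R$ and $R\le t_1\le t_2\le2R$,
\[
\Big\|\int_{t_1}^{t_2}e^{itH}V\psi_t\,dt\Big\|\le CR^{-\delta/2}\log R .
\]
\end{proposition}

Before giving the proof, we describe the free wave. Choose $0\le\chi\in C_c^\infty(\Gamma)$ which equals one on a neighborhood of $\{t\nabla\E(k)\mid t\in[1,2],\ k\in\overline U\}$. We put $\chi_R=\chi(\cdot/R)$ and use the previous section with $K=\operatorname{supp}\chi$.

If $t\in[R,2R]$ and $\chi_R(x)\neq1$, then $|x-t\nabla\E(k)|\ge c(R+|x|)$ for $k\in U$. So repeated integration by parts gives
\begin{equation}\label{eq:nonstat}
\|(1-\chi_R)\psi_t\|\le C_nR^{-n},\qquad t\in[R,2R],\ n\in\mathbb N.
\end{equation}
By the coarea formula,
\[
\psi_t=\int_Ie^{-itE}u_E\,dE,\qquad u_E(x)=\int_{U\cap\{\E=E\}}e^{ik\cdot x}\hat\psi(k)\frac{dS(k)}{|\nabla\E(k)|}.
\]
The Hessian of $\E$ is positive definite on $(-\pi/2,\pi/2)^d$, so the level surfaces have positive curvature there. For $x\in\Gamma$, the critical points of $k\mapsto k\cdot x$ on such a surface are $\pm k(x,E)$. They are non-degenerate, and $-k(x,E)\notin\overline U$. The method of stationary phase with parameters \cite[Section~7.7]{Hor83} therefore gives
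\begin{equation}\label{eq:stat}
u_E(x)=e^{i\phi(x,E)}a(x,E)+O\big(|x|^{-(d+1)/2}\big),
\end{equation}
uniformly for $x\in RK$ and $E\in I$. Here $a$ is smooth on $\Gamma\times I$, homogeneous of degree $-(d-1)/2$ in $x$, and zero for $E$ near the endpoints of $I$.

\begin{proof}[Proof of Proposition~\ref{prop:cook}]
By \eqref{eq:nonstat}, we may replace $\psi_t$ by $\chi_R\psi_t$. The integral then equals
\[
\int_Ig(H-E)V\chi_Ru_E\,dE,\qquad\text{where}\quad g(\lambda)=\int_{t_1}^{t_2}e^{it\lambda}dt .
\]
We have $|g(\lambda)|\le\min\{R,2/|\lambda|\}$, and so $\int_I|g(\lambda-E)|\,dE\le C\log R$ for all $\lambda\in\R$. Let $(f_E)$ be a continuous family in $\ell^2(\Z^d)$. For a unit vector $\xi$, the spectral theorem gives
\[
|\langle\xi,g(H-E)f_E\rangle|^2\le\langle\xi,|g|(H-E)\xi\rangle\,\langle f_E,|g|(H-E)f_E\rangle .
\]
The Cauchy--Schwarz inequality in $E$ then yields
\begin{equation}\label{eq:CS}
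\Big\|\int_Ig(H-E)f_E\,dE\Big\|^2\le C\log R\int_I\langle f_E,|g|(H-E)f_E\rangle\,dE .
\end{equation}

By \eqref{eq:stat}, we can write
\[
\chi_Ru_E=R^{-(d-1)/2}e^{i\phi(\cdot,E)}A_E+r_E,\qquad A_E(x)=\chi(x/R)\,a(x/R,E),
\]
with $|r_E|\le CR^{-(d+1)/2}\chi_R$. We treat the two terms separately.

First, we consider the remainder. By \eqref{eq:bilinear},
\[
\|V\chi_R\|^2\le\alpha\|V\chi_R\|_*\|\chi_R\|_*\le C\|V\chi_R\|\,R^{(d-2\sigma)/2}.
\]
Hence, $\|Vr_E\|^2\le CR^{-1-2\sigma}$. Since $|g|\le R$, the right hand side of \eqref{eq:CS} for $f_E=Vr_E$ is at most $CR^{-2\sigma}\log R$.

Secondly, let $f_E=R^{-(d-1)/2}e^{i\phi(\cdot,E)}VA_E$. We have $A_E=\int_{E_0-r}^E\partial_{E'}A_{E'}\,dE'$. Up to a constant factor, each $\partial_{E'}A_{E'}$ satisfies the assumptions of Proposition~\ref{prop:disp}. By Minkowski's inequality,
\begin{equation}\label{eq:avg}
\int_I\Big\langle f_E,\frac\eps{(H-E)^2+\eps^2}f_E\Big\rangle dE\le CR^{1-d}R^{d-2\sigma}=CR^{-2\delta}
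\end{equation}
for all $\eps\in[R^{\delta-1},1]$. For $|\lambda|\le\|H\|+4d$, we have
\[
|g(\lambda)|\le CR^\delta\sum_\eps\frac\eps{\lambda^2+\eps^2},
\]
where $\eps$ runs over the $O(\log R)$ powers of two in $[R^{\delta-1},1]$. To see this, keep only the term for which $\eps$ is closest to $|\lambda|$. Together with \eqref{eq:avg}, this bounds the right hand side of \eqref{eq:CS} by $CR^{-\delta}(\log R)^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For $\psi$ as above, $\frac d{dt}e^{itH}\psi_t=ie^{itH}V\psi_t$. Summing Proposition~\ref{prop:cook} over dyadic $R$ shows that $e^{itH}\psi_t$ converges as $t\to+\infty$. By a partition of unity, the same holds whenever $\hat\psi\in C_c^\infty(\mathcal A(V))$. By density, $W_+$ exists on $\mathcal A(V)$. Complex conjugation reverses time and maps $k$ to $-k$, so $W_-$ exists there as well.

Let $J$ be multiplication by $(-1)^{x_1+\dots+x_d}$. It shifts momenta by $\boldsymbol\pi$ and satisfies $J\Delta J=4d-\Delta$. Thus,
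\[
Je^{itH}e^{-it\Delta}J=e^{-it(\Delta-V)}e^{it\Delta}.
\]
The statement on $\mathcal A(-V)+\boldsymbol\pi$ follows by applying the first part to $-V$.
\end{proof}

\section{Anisotropic Hardy inequalities}\label{sec:aniso}

In this section we prove Theorem~\ref{thm:aniso} and deduce Theorem~\ref{thm:main}. Unless stated otherwise, constants depend only on $d$. We start with the heat kernel of $\Z$,
\[
p_t(n)=\frac1{2\pi}\int_{-\pi}^\pi e^{-2t(1-\cos\theta)}\cos(n\theta)\,d\theta>0,\qquad t>0 .
\]

\begin{lemma}\label{lem:heat}
For all $t>0$, $N\ge1$ and $n\in\Z$, we have $p_t(n)\le C\sqrt N\,p_{Nt}(n)$.
\end{lemma}

\begin{proof}
The quotient $p_t(n)/p_t(0)$ is the mean of $\cos n\theta$ for the probability density proportional to $e^{2t\cos\theta}$. Its derivative in $t$ is twice the covariance of $\cos n\theta$ and $\cos\theta$. Following Ginibre \cite{Gin70}, we write the covariance as a double integral over $\theta,\theta'$ and substitute $\theta=\xi+\eta$, $\theta'=\xi-\eta$. It becomes a positive multiple of
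\begin{multline*}
\iint\sin n\xi\,\sin\xi\,\sin n\eta\,\sin\eta\;e^{4t\cos\xi\cos\eta}\,d\xi\,d\eta\\
=\sum_{l\ge0}\frac{(4t)^l}{l!}\Big(\int\sin n\xi\,\sin\xi\,\cos^l\xi\,d\xi\Big)^2\ge0 .
\end{multline*}
Thus, $p_t(n)/p_{Nt}(n)\le p_t(0)/p_{Nt}(0)$. The claim follows since $p_t(0)$ is comparable to $(1+t)^{-1/2}$.
\end{proof}

Next, we treat non-negative weights by comparing Green's functions.

\begin{lemma}\label{lem:positive}
Let $w\ge0$ satisfy $\sum w\varphi^2\le q_1(\varphi)$ for all $\varphi\in C_c(\Z^d)$. Then $\sum w\varphi^2\le CN^{-1/2}q_N(\varphi)$ for all $N\ge1$ and $\varphi\in C_c(\Z^d)$.
\end{lemma}

\begin{proof}
The inverse $G_N$ of the operator associated with $q_N$ is convolution with
\[
G_N(x)=\int_0^\infty e^{-N\kappa t}\,p_t(x_d)\prod_{j<d}p_{Nt}(x_j)\,dt .
\]
By Lemma~\ref{lem:heat} and the substitution $t'=Nt$, we get $0<G_N(x)\le CN^{-1/2}G_1(x)$ for all $x$. The best constant in $\sum w\varphi^2\le\lambda q_N(\varphi)$ is
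\[
\lambda=\|w^{1/2}G_N^{1/2}\|^2=\|w^{1/2}G_Nw^{1/2}\|.
\]
The norm of a matrix with non-negative entries is monotone in its entries. So $\lambda\le CN^{-1/2}\|w^{1/2}G_1w^{1/2}\|\le CN^{-1/2}$.
\end{proof}

The supersolution construction reduces sign-changing potentials to this case.

\begin{proof}[Proof of Theorem~\ref{thm:aniso}]
By scaling, we may assume $\alpha=1/2$. Then $|V|\le d+1/2$ and $L=\Delta+\kappa+V\ge\kappa/2$. The semigroup of $L$ has a strictly positive kernel. So $u=L^{-1}1_{\{0\}}$ is strictly positive, and
\begin{equation}\label{eq:super}
-V-\kappa\le\frac{\Delta u}u .
\end{equation}
In particular, $\sum_{y\sim x}u(y)/u(x)\le2d+\kappa+V(x)\le4d$. Hence, the numbers $b_{xy}=\log(u(y)/u(x))$ satisfy $|b_{xy}|\le\log4d$ for neighbors $x\sim y$. We define
\[
w(x)=\sum_{y\sim x}(\cosh b_{xy}-1)=\sum_{y\sim x}\frac{(u(x)-u(y))^2}{2u(x)u(y)} .
\]
For $\varphi\in C_c(\Z^d)$, the edge $\{x,y\}$ contributes to $\sum(\Delta u/u)\varphi^2$ the amount
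\begin{multline*}
(1-e^{b_{xy}})\varphi(x)^2+(1-e^{-b_{xy}})\varphi(y)^2\\
=-(\cosh b_{xy}-1)\big(\varphi(x)^2+\varphi(y)^2\big)+\sinh b_{xy}\,\big(\varphi(y)^2-\varphi(x)^2\big).
\end{multline*}
We have $\sinh^2b_{xy}\le C(\cosh b_{xy}-1)$. So \eqref{eq:super} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:riccati}
\sum w\varphi^2-\sum V\varphi^2\le\kappa\|\varphi\|^2+C\Big(\sum w\varphi^2\Big)^{1/2}\Q(\varphi)^{1/2}.
\end{equation}

We use this inequality twice. Since $\sum V\varphi^2\le q_1(\varphi)/2$, it implies $\sum w\varphi^2\le Cq_1(\varphi)$. By Lemma~\ref{lem:positive}, we then have $\sum w\varphi^2\le CN^{-1/2}q_N(\varphi)$. We insert this on the right hand side of \eqref{eq:riccati} and drop the first term on the left. As $\Q\le q_N$ and $\kappa\|\varphi\|^2\le q_N(\varphi)/N$, we arrive at
\[
-\sum V\varphi^2\le CN^{-1/4}q_N(\varphi).
\]
The same argument applies to $-V$.
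\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0\le\eta_R\le1$ vanish for $|x|\le R/2$, equal one for $|x|\ge R$, and satisfy $|\nabla_j\eta_R|\le2/R$. Then
\[
\Big|\sum\eta_R^2V\varphi^2\Big|\le\alpha\|\eta_R\varphi\|_*^2\le2\alpha\big(\Q(\varphi)+CR^{-2\sigma}\|\varphi\|^2\big).
\]
So for large $R$, Theorem~\ref{thm:aniso} applies to $\eta_R^2V$ with constant $2\alpha$ and $\kappa=CR^{-2\sigma}$. Choose $N\ge1$ with $2C_d\alpha N^{-1/4}\le1/2$. For $\varphi$ vanishing on $\{|x|<R\}$, we obtain
\[
\Big|\sum V\varphi^2\Big|\le\frac N2\sum_{j<d}\Q_j(\varphi)+\frac12\Q_d(\varphi)+CNR^{-2\sigma}\|\varphi\|^2 .
\]
If $k\in\Theta_N$, then $1/\cos k_j>N$ for $j<d$ and $1/\cos k_d\ge1$. Hence, \eqref{eq:adm} holds for $V$ and for $-V$ with $\gamma=1/2$. By Theorem~\ref{thm:criterion}, the wave operators exist on $\Theta_N\cup(\Theta_N+\boldsymbol\pi)$.

On $\Theta_N$, the sum $\sum_j\cos k_j$ takes all values in $(0,1]$, whatever the value of $N$. Therefore,
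\[
\E(\Theta_N)\supseteq[2d-2,2d)\qquad\text{and}\qquad\E(\Theta_N+\boldsymbol\pi)\supseteq(2d,2d+2].\qedhere
\]
\end{proof}

\section{Application to sparse potentials}\label{sec:sparse}

For a general Hardy bounded potential, we had to increase the edge weights in $d-1$ directions. For a sparse potential one direction suffices, which explains the larger interval in Theorem~\ref{thm:sparse}.

\begin{lemma}\label{lem:sparse}
Let $d\ge3$, $0<\beta<1$, and let $S$ be $\beta$-sparse. For every $\eta>0$ there is $C_\eta$ such that, for all $\varphi\in C_c(\Z^d)$,
\[
\sum_{x\in S}\varphi(x)^2\le\eta\,\Q(\varphi)+C_\eta\Q_1(\varphi)+C_\eta\sum\langle x\rangle^{-\beta d}\varphi^2 .
\]
\end{lemma}

\begin{proof}
There are pairwise disjoint cubes $B_x$, centered at the points $x\in S$, with side length comparable to $\langle x\rangle^\beta$. Fix $n\in\mathbb N$. Let $\mu$ be the uniform probability measure on $\{x+le_1\mid0\le l<n\}$. For all but finitely many $x\in S$, it is supported in the concentric cube of half the size. The finitely many exceptions are absorbed by the last term of the claim.

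Let $\bar\varphi$ be the mean of $\varphi$ over $B=B_x$. Denote by $\Q^B$ and $\Q_1^B$ the forms restricted to the edges in $B$. The Cauchy--Schwarz inequality gives
\[
|\varphi(x)-\langle\mu,\varphi\rangle|^2\le n\Q_1^B(\varphi),\qquad\bar\varphi^{\,2}\le C\sum_{y\in B}\langle y\rangle^{-\beta d}\varphi(y)^2 .
\]
Let $\chi$ be a piecewise linear cutoff which is one on the concentric half cube and zero on the boundary of $B$. By the Poincar\'e inequality on cubes, $\Q(\chi(\varphi-\bar\varphi))\le C\Q^B(\varphi)$. With the Green's function $G$ of $\Z^d$, we obtain
\[
|\langle\mu,\varphi\rangle-\bar\varphi|^2\le\langle\mu,G\mu\rangle\,\Q\big(\chi(\varphi-\bar\varphi)\big)\le C\langle\mu,G\mu\rangle\,\Q^B(\varphi).
\]
The number $\langle\mu,G\mu\rangle$ depends only on $n$. It tends to zero as $n\to\infty$, since $G$ vanishes at infinity. We choose $n$ large, add the three estimates and sum over $x\in S$.
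\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Decreasing $\beta$ if necessary, we may assume that $\sigma=\beta d/2\in(1/2,1]$. Lemma~\ref{lem:sparse} with $\eta\|V\|_\infty\le1/2$ gives
\[
\Big|\sum V\varphi^2\Big|\le\frac12\Q(\varphi)+C\Q_1(\varphi)+C\sum\langle x\rangle^{-2\sigma}\varphi^2,
\]
where $C$ depends on $V$. Thus, $V$ is Hardy bounded. Moreover, every $k\in(-\pi/2,\pi/2)^d$ with $1/\cos k_1>C+1$ is admissible for $\pm V$, with $\gamma=1/2$. On this set, $\sum_j\cos k_j$ takes all values in $(0,d-1]$. So the energies covered by Theorem~\ref{thm:criterion} include $[2,2d)$ and $(2d,4d-2]$.
\end{proof}

\end{document}
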